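\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[linktocpage]{hyperref}

\newcommand{\LF}{\overrightarrow{\Delta}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The optimal range for Littlewood-Paley-Stein functions]{The optimal range for Littlewood-Paley-Stein functions of the Hodge-de Rham Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete Riemannian manifolds on which the negative part of the Ricci curvature is subcritical with rate $\alpha\in(0,1)$. Let $q_\alpha=2(1+\sqrt{1-\alpha^2})/\alpha$ and let $p_\alpha$ be the conjugate exponent. With no further hypothesis, we prove that the vertical Littlewood-Paley-Stein functions on $1$-forms are bounded on $L^p$ for $p_\alpha<p\le 2$, and that the heat semigroup on $1$-forms satisfies the maximal inequality for $p_\alpha<p<q_\alpha$. The constants depend only on $\alpha$ and $p$. Both ranges are optimal for every $\alpha$, endpoints included. This removes the maximal hypothesis from a theorem of Cometx and enlarges its range of exponents.
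\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold without boundary, and $n$ is its dimension. We write $\Delta=d^*d$ for the Laplacian on functions and $\LF=dd^*+d^*d$ for the Hodge-de Rham Laplacian on $1$-forms. In terms of the positive and negative parts $R^\pm$ of the Ricci endomorphism, the Bochner formula reads $\LF=\nabla^*\nabla+R^+-R^-$. One calls $R^-$ \emph{subcritical with rate} $\alpha\in(0,1)$ if
\begin{equation}\label{sub}
(R^-\omega,\omega)\le\alpha\left[\|\nabla\omega\|_2^2+(R^+\omega,\omega)\right],\qquad \omega\in C_c^\infty(\Lambda^1T^*M).
\end{equation}
Our subject is the vertical Littlewood-Paley-Stein (LPS) function
\[
H_{\LF}(\omega)=\left[\int_0^\infty|\nabla e^{-t\LF}\omega|^2+\langle(R^++R^-)e^{-t\LF}\omega,e^{-t\LF}\omega\rangle\,dt\right]^{1/2}
\]
and its counterpart for the Poisson semigroup,
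\[
G_{\LF}(\omega)=\left[\int_0^\infty|\nabla e^{-t\sqrt{\LF}}\omega|^2\,t\,dt\right]^{1/2}.
\]
Replacing $\nabla$ by $d$, $d^*$ or $\partial_t$ in the last formula defines $G^+_{\LF}$, $G^-_{\LF}$ and the horizontal function $\overrightarrow g$.

The theory of such functionals for Markov semigroups goes back to Stein \cite{Stein}, and Coulhon and Duong \cite{CD} related their versions on forms to the Riesz transform $d\Delta^{-1/2}$. Under \eqref{sub}, Magniez \cite{Mag} proved that $e^{-t\LF}$ is contractive on $L^p$ for $p_1<p<p_1'$, where
\[
p_1=\frac{2}{1+\sqrt{1-\alpha}},\qquad p_1'=\frac{2(1+\sqrt{1-\alpha})}{\alpha}.
\]
If in addition $M$ is doubling with exponent $D>2$ and has a Gaussian heat kernel bound, then the Riesz transform is bounded for $1<p<p_1'D/(D-2)$; see \cite{Mag,CMO}. Cometx \cite[Theorem 1]{Com} worked without these two geometric assumptions. He proved that $H_{\LF}$, $G_{\LF}$ and $G^\pm_{\LF}$ are bounded on $L^p$ if \eqref{sub} holds, $p\in(p_1,2]$, and the maximal inequality
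\begin{equation}\label{max}
\Big\|\sup_{t>0}|e^{-t\LF}\omega|\Big\|_p\le C\|\omega\|_p
\end{equation}
is assumed. Later, Cometx and Ouhabaz \cite{CO} connected LPS functions with $\cR$-boundedness, and Poggio \cite{Pog} obtained bilinear estimates for scalar operators with subcritical potentials. More recently Chen, Jiang, Li and Li \cite{CJLL}, following Ouyang, Spector and Stockdale \cite{OSS}, proved that $d\Delta^{-1/2}$ is bounded for $1<p\le2$ on every complete manifold.

We show that \eqref{max} is a consequence of \eqref{sub}, and that $p_1$ is not the critical exponent. The critical exponents are
\[
q_\alpha=\frac{2(1+\sqrt{1-\alpha^2})}{\alpha},\qquad p_\alpha=\frac{q_\alpha}{q_\alpha-1}.
\]
We have $p_\alpha<p_1$ for every $\alpha$, since
\begin{equation}\label{gap}
q_\alpha-p_1'=\frac{2\sqrt{1-\alpha}}{1+\sqrt{1+\alpha}}\in(0,1).
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{sub} and let $p\in(p_\alpha,2]$. Then $H_{\LF}$, $G_{\LF}$, $G^+_{\LF}$ and $G^-_{\LF}$ are bounded on $L^p$, with constants depending only on $\alpha$ and $p$.
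\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{sub} and let $p\in(p_\alpha,q_\alpha)$. Then the maximal inequality \eqref{max} holds and $\overrightarrow g$ is bounded on $L^p$, with constants depending only on $\alpha$ and $p$.
\end{theorem}

No exponent can be added to either statement.

\begin{theorem}\label{T3}
\textup{(i)} Let $\alpha\in(0,1)$ and $n\ge q_\alpha+1$. There is a complete $n$-dimensional manifold satisfying \eqref{sub} on which $H_{\LF}$, $G_{\LF}$ and $G^+_{\LF}$ are unbounded on $L^p$ for all $p\in(1,p_\alpha]$, and \eqref{max} fails for all $p\in(1,p_\alpha]\cup[q_\alpha,\infty)$.

\textup{(ii)} For each $p>2$ there is a complete surface with $R^-=0$ on which $H_{\LF}$ and $G_{\LF}$ are unbounded on $L^p$.
\end{theorem}

When $q_\alpha=n-1$, the manifold in (i) is a quotient of the real hyperbolic space. We make no claim of optimality for manifolds of a fixed dimension $n<q_\alpha+1$, or for $G^-_{\LF}$ and $\overrightarrow g$ taken separately.

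By \cite[Theorem 6]{Com}, an $L^{p'}$ bound for $G^-_{\LF}$ gives an $L^p$ bound for $d\Delta^{-1/2}$. Hence, by Theorem \ref{T1}, condition \eqref{sub} alone also implies that the Riesz transform is bounded for $2\le p<q_\alpha$.

For a general Schrödinger operator with subcritical potential the exponent $p_1$ cannot be lowered (see the remark in Section \ref{S6}). The proof must therefore use the Hodge structure. We conjugate $\LF$ by powers of an almost superharmonic weight $h$, in the manner of Agmon and Davies, and work modulo exact forms. The main error term is then $X\wedge\zeta$, with $X=-dh/2h$, instead of $X\otimes\zeta$. This term satisfies a better Hardy inequality, Lemma \ref{hardy}, which is the source of $q_\alpha$. The exact part is estimated separately.

Section \ref{S2} reduces square function estimates to $\cR$-boundedness. Section \ref{S3} contains the weighted estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

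\medskip
\textbf{Notations.} Functions and forms are complex valued. The $L^2$ product $(\cdot,\cdot)$ is linear in the first variable, $\|\cdot\|$ is the $L^2$ norm, and $\iota$ is the interior product. Estimates on $L^p$ are proved on $L^2\cap L^p$ and extend by density. We put
\[
\cW=\{\omega\in L^2:d\omega\in L^2\},\qquad \cV=\{\omega\in\cW:d^*\omega\in L^2\},
\]
with their graph norms, and $\fa(\omega)=\|d\omega\|^2+\|d^*\omega\|^2$. By completeness, $C_c^\infty$ is dense in $W^{1,2}(M)$, $\cW$ and $\cV$, the operator $\LF$ is associated with $\fa$ on $\cV$, and $d^*\omega\in W^{1,2}$ for $\omega\in D(\LF)$. Finally,
\[
\cM f=\sup_{t>0}e^{-t\Delta}|f|,\qquad \|F_t\|_{p,*}=\Big\|\Big(\int_0^\infty|F_t|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p.
\]
In Sections \ref{S2}--\ref{S5} we assume \eqref{sub}, and constants depend only on $\alpha$ and on the exponents involved, unless stated otherwise.

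\section{The LPS functions and $\cR$-boundedness}\label{S2}

Let $A$ be the Friedrichs extension of $\nabla^*\nabla+R^+$, and set
\[
\Gamma\omega=\big(\nabla\omega,\ (R^++R^-)^{1/2}\omega,\ d^*\omega\big).
\]
By \eqref{sub} and the Bochner formula, $D(A^{1/2})=\cV$ and, for $\omega\in\cV$,
\begin{equation}\label{forms}
(1-\alpha)\|A^{1/2}\omega\|^2\le\fa(\omega)\le\|A^{1/2}\omega\|^2,\qquad \|\Gamma\omega\|^2\le\frac2{1-\alpha}\,\fa(\omega).
\end{equation}

Let $(T_t)_{t>0}$ be a bounded, strongly continuous family of operators between $L^2$ spaces of sections. It is \emph{$\cR$-bounded on $L^p$} if
\[
\Big\|\Big(\sum_j|T_{t_j}F_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p
\]
for all finite families $t_j>0$ and $F_j\in L^2\cap L^p$. This property passes to sums and products, and to adjoints on $L^{p'}$. The best constant obeys the Riesz-Thorin inequality and equals $\sup_t\|T_t\|$ for $p=2$. Moreover $\|T_tF_t\|_{p,*}\le C\|F_t\|_{p,*}$ with the same constant. To see this, replace $F_t$ by its means on the intervals of finer and finer partitions, and apply Fatou's lemma.

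We use two classical results. First, if $\mathcal L\ge0$ is self-adjoint and $e^{-t\mathcal L}$ is sub-Markovian on a $\sigma$-finite measure space, then for $1<p<\infty$
\begin{equation}\label{stein}
\Big\|\sup_{t>0}|e^{-t\mathcal L}f|\Big\|_p+\|t\mathcal L(1+t\mathcal L)^{-2}f\|_{p,*}\le C_p\|f\|_p;
\end{equation}
see \cite{Stein,Cow,CDMY}. In particular $\cM$ is bounded on $L^p$. Second, since $R^+\ge0$, we have the domination $|e^{-tA}\omega|\le e^{-t\Delta}|\omega|$; see \cite{HSU,Ouh}.

\begin{lemma}\label{model}
Let $1<p<\infty$ and $Q_t=tA(1+tA)^{-2}$. The families $(e^{-tA})$ and $(Q_t)$ are $\cR$-bounded on $L^p$, and $\|Q_t\omega\|_{p,*}\le C_p\|\omega\|_p$.
\end{lemma}

\begin{proof}
Let $T_t$ be $e^{-tA}$ or $(1+tA)^{-1}$. Domination and Jensen's inequality give $\int|T_tF|^2w\le\int|F|^2\cM w$ for $w\ge0$. Taking $w\in L^{(p/2)'}$ proves $\cR$-boundedness for $p>2$, and duality gives it for $p<2$. This covers $Q_t=(1+tA)^{-1}-(1+tA)^{-2}$.

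For the square function we lift $A$ to a scalar operator, as in second quantization. Give each fibre of $TM$ its standard Gaussian measure, with mean denoted by $\mathbb E$, and integrate over the base with the Riemannian measure. For $f\in C_c^\infty(TM)$, let $\nabla^{\rm h}f(x,v)\in T_x^*M$ be the derivative of $f$ along parallel transports of $v$, and let $\nabla^{\rm v}f$ be its derivative in the fibre. The form
\[
\mathcal E(f)=\int_M\mathbb E\left[|\nabla^{\rm h}f|^2+\langle R^+\nabla^{\rm v}f,\nabla^{\rm v}f\rangle\right]
\]
comes from a symmetric differential operator on $C_c^\infty(TM)$, so it is closable. By the chain rule its closure is a Dirichlet form. Let $\mathcal L$ be the associated operator.

The map $J\omega(x,v)=\omega_x(v)$ is an isometry between the $L^2$ spaces. A cutoff in $|v|$ shows that it sends $C_c^\infty$, and hence $\cV$, into $D(\mathcal E)$, with $\mathcal E(J\omega)=\|A^{1/2}\omega\|^2$. For $f\in C_c^\infty(TM)$ we have
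\[
J^*f=\mathbb E[fv^\flat]=\mathbb E[\nabla^{\rm v}f],\qquad \nabla J^*f=\mathbb E[\nabla^{\rm h}f\otimes v^\flat],
\]
by Gaussian integration by parts and because parallel transport preserves the Gaussian measures. Thus $\mathcal E(J\omega,f)=(A^{1/2}\omega,A^{1/2}J^*f)=(JA\omega,f)$ for $\omega\in D(A)$. So $\mathcal LJ=JA$ on $D(A)$, and $JQ_t=t\mathcal L(1+t\mathcal L)^{-2}J$. The $L^p$ and $L^2$ norms of a Hilbert space valued Gaussian variable are comparable, with constants depending only on $p$. Hence \eqref{stein} applied to $J\omega$ gives the result.
\end{proof}

The next lemma is a version of the comparison method of Kunstmann and Weis \cite{KW}.

\begin{lemma}\label{compare}
Let $(T_t)$ be $\cR$-bounded on $L^{p_0}$, where $p_0\in(1,\infty)$ and $p_0\ne2$. Suppose that
\begin{equation}\label{orth}
\|T_t\omega\|\le C\|(tA)^{1/2}\omega\|,\qquad\|T_t(tA)^{1/2}\omega\|\le C\|\omega\|\qquad(\omega\in\cV,\ t>0).
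\end{equation}
Then $\|T_t\omega\|_{p,*}\le C\|\omega\|_p$ for $p=2$ and for all $p$ strictly between $2$ and $p_0$. Moreover, \eqref{orth} holds for each of the families
\begin{equation}\label{three}
\sqrt t\,\Gamma e^{-t\LF},\qquad t\LF e^{-t\LF},\qquad e^{-t\LF}-e^{-tA}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{orth} and the spectral theorem, $\|T_tQ_{\sigma t}\|\le C\min(\sigma,\sigma^{-1})^{1/2}$ for $\sigma>0$. By Lemma \ref{model}, $(T_tQ_{\sigma t})_{t>0}$ is $\cR$-bounded on $L^{p_0}$ uniformly in $\sigma$. Its $\cR$-bound on $L^p$ is therefore at most $C\min(\sigma,\sigma^{-1})^c$ for some $c>0$. Since $T_t$ vanishes on $\ker A$,
\[
T_t\omega=6\int_0^\infty(T_tQ_{\sigma t})\,Q_{\sigma t}\omega\,\frac{d\sigma}\sigma.
\]
Minkowski's inequality gives $\|T_t\omega\|_{p,*}\le C\|Q_t\omega\|_{p,*}\le C\|\omega\|_p$.

For the families \eqref{three}, the first inequality in \eqref{orth} follows from \eqref{forms} and the spectral theorem; in the third case write $T_t=(e^{-t\LF}-I)-(e^{-tA}-I)$. The second inequality is dual to $\|(tA)^{1/2}T_t^*\|\le C$. This holds because $(tA)^{1/2}e^{-tA}$ and, by \eqref{forms}, $(tA)^{1/2}e^{-t\LF/2}$ are uniformly bounded on $L^2$.
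\end{proof}

\section{Weighted estimates for the Hodge-de Rham Laplacian}\label{S3}

Set
\[
\kappa=\sqrt{\frac{1+\alpha}{1-\alpha}},\qquad K=\frac{1+\kappa}2,\qquad s_\alpha=\frac1K.
\]
Then $q_\alpha=2(\kappa+1)/(\kappa-1)$, so that $s_\alpha=1-2/q_\alpha=2/p_\alpha-1$.

Fix $s_0\in(0,s_\alpha)$. A number $\varepsilon\in(0,1]$, depending only on $\alpha$ and $s_0$, will be chosen in Proposition \ref{decomp}. Given $0\le w_0\in C_c^\infty(M)$ and $\delta>0$, put
\[
w=\delta+w_0,\qquad h=\delta+\varepsilon(\varepsilon+\Delta)^{-1}w_0,\qquad X=-\frac{dh}{2h},\qquad \nu=\frac\varepsilon2\Big(\frac wh-1\Big).
\]
The function $h$ is smooth and bounded above and below, and $\nu\ge-\varepsilon/2$. From $\Delta h=\varepsilon(w-h)$ we get $\operatorname{div}X=2|X|^2+\nu$. Integration by parts gives, for test forms $\zeta$,
\begin{equation}\label{ibp}
2\|X\otimes\zeta\|^2+\int\nu|\zeta|^2=-2\re(\nabla\zeta,X\otimes\zeta),
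\end{equation}
and likewise for test functions $u$. Completing the square and using \eqref{forms}, we obtain
\begin{gather}
\|du+uX\|^2+\|uX\|^2+\int\nu|u|^2=\|du\|^2,\label{H0}\\
\|X\otimes\zeta\|^2+\frac\varepsilon2\int\frac wh|\zeta|^2\le\frac{\fa(\zeta)}{1-\alpha}+\frac\varepsilon2\|\zeta\|^2.\label{H1}
\end{gather}
By density, \eqref{ibp}--\eqref{H1} hold for $u\in W^{1,2}$ and $\zeta\in\cV$. In particular, multiplication by a real power of $h$ preserves these two spaces.

For the antisymmetric part of $X\otimes\zeta$, the constant $1/(1-\alpha)$ in \eqref{H1} can be lowered to $K^2$.

\begin{lemma}\label{hardy}
For every $\zeta\in\cV$,
\[
\|X\wedge\zeta\|^2+s_\alpha\|\iota_X\zeta\|^2\le K^2\fa(\zeta)+\frac\varepsilon2\|\zeta\|^2.
\]
\end{lemma}

\begin{proof}
Define $x,y,a,b\ge0$ by
\[
x=\|X\wedge\zeta\|,\quad y^2=x^2+2\|\iota_X\zeta\|^2,\quad a=\|d\zeta\|,\quad a^2+b^2=2\|\nabla\zeta\|^2.
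\]
The antisymmetric and symmetric parts of $X\otimes\zeta$ have norms $x/\sqrt2$ and $y/\sqrt2$. Those of $\nabla\zeta$ have norms $a/\sqrt2$ and $b/\sqrt2$. Hence \eqref{ibp} gives
\[
x^2+y^2+\int\nu|\zeta|^2\le xa+yb\le\frac{x^2+\kappa y^2}{2K}+\frac K{2\kappa}(\kappa a^2+b^2).
\]
Since $2K=1+\kappa$,
\[
x^2+y^2-\frac{x^2+\kappa y^2}{2K}=\frac{\kappa x^2+y^2}{2K}=x^2+s_\alpha\|\iota_X\zeta\|^2.
\]
Finally $a^2\le\fa(\zeta)$, and $a^2+b^2\le\frac{2}{1-\alpha}\fa(\zeta)=(\kappa^2+1)\fa(\zeta)$ by \eqref{forms}. Therefore $\kappa a^2+b^2\le(\kappa^2+\kappa)\fa(\zeta)=2\kappa K\fa(\zeta)$.
\end{proof}

For real $s$ let $d_s=h^{s/2}\circ d\circ h^{-s/2}=d+sX\wedge$, acting on functions and on forms. For $u\in W^{1,2}$ let $\ell_s(u)=(d_{-s}u,d_su)$.

\begin{lemma}\label{scalar}
If $|s|\le\cos\vartheta$ and $u\in W^{1,2}$, then
\[
\re\big(e^{i\vartheta}\ell_s(u)\big)\ge(\cos\vartheta-|s|)\|du\|^2-\frac\varepsilon2\|u\|^2.
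\]
\end{lemma}

\begin{proof}
Let $x=\|uX\|$ and $y=\|du+uX\|$. Then $\ell_s(u)=\|du\|^2-s^2x^2+2is\im(du,uX)$, and $|\im(du,uX)|\le xy$. Thus
\begin{align*}
\re\big(e^{i\vartheta}\ell_s(u)\big)&\ge\cos\vartheta\,\|du\|^2-|s|\left(x^2\cos^2\vartheta+2xy|\sin\vartheta|\right)\\
&\ge\cos\vartheta\,\|du\|^2-|s|(x^2+y^2).
\end{align*}
Now apply \eqref{H0}.
\end{proof}

The following decomposition is the main step of the paper.

\begin{proposition}\label{decomp}
One can choose $\varepsilon=\varepsilon(\alpha,s_0)$ so that the following holds. Let $|s|\le s_0$, $|\lambda|=1$, $\re\lambda\ge0$ and $F\in L^2$. Then there are $\zeta\in\cV$ and $\phi\in D(\Delta)$ such that
\begin{gather*}
(\lambda+\LF)^{-1}F=h^{s/2}\zeta+d\phi,\\
\|\zeta\|_{\cV}+\|h^{-s/2}\phi\|+\|h^{-s/2}\Delta\phi\|\le C(\alpha,s_0)\|h^{-s/2}F\|.
\end{gather*}
\end{proposition}

\begin{proof}
Write $\lambda=e^{i\varphi}$ with $|\varphi|\le\pi/2$, and set
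\[
\theta=\arcsin s_\alpha,\quad \beta=\frac{2\theta\varphi}{\pi},\quad \gamma=e^{i\beta},\quad \tau=\tan\frac\beta2,\quad \mu=1+i\tau,\quad c=\frac{s_\alpha-s_0}2.
\]
Then $\gamma\bar\mu=\mu$, $\re\gamma\ge\cos\theta>0$ and $|\tau|\le\tan(\theta/2)\le s_\alpha<1$. Since $|\beta-\varphi|\le\pi/2-\theta$, Lemma \ref{scalar} gives
\begin{equation}\label{rot}
\re\big(\gamma\bar\lambda\,\ell_s(u)\big)\ge2c\|du\|^2-\frac\varepsilon2\|u\|^2.
\end{equation}
Consider the Hilbert space
\[
\mathcal H=\{U=(\zeta,u)\in\cV\times W^{1,2}:\ \lambda u=\mu\,d^*\zeta\}
\]
and the operators
\begin{align*}
\Phi_sU&=h^{s/2}\zeta+d(h^{s/2}u)=h^{s/2}(\zeta+d_{-s}u),\\
\Psi_sU&=h^{-s/2}\zeta+\bar\gamma\lambda^2d(h^{-s/2}u)=h^{-s/2}(\zeta+\bar\gamma\lambda^2d_su).
\end{align*}
We have $d\Phi_sU=h^{s/2}d_{-s}\zeta$ and $d\Psi_sU=h^{-s/2}d_s\zeta$. By \eqref{H0} and \eqref{H1}, both operators are bounded from $\mathcal H$ to $\cW$ and are norm continuous in $s$.

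\smallskip
\emph{Step 1: coercivity.} Let $B=\lambda(\Phi_sU,\Psi_sU)+(d\Phi_sU,d\Psi_sU)$. We claim that
\begin{equation}\label{coer}
\|U\|_{\mathcal H}^2\le C|B|.
\end{equation}
Put $\eta=d^*\zeta$ and $\xi=s\,\iota_X\zeta$. As $u=\bar\lambda\mu\eta$, the two mixed terms in $B$ are
\[
\lambda(d_{-s}u,\zeta)=\mu(\eta,\eta-\xi),\qquad \gamma\bar\lambda(\zeta,d_su)=\mu(\eta+\xi,\eta).
\]
Therefore $B=\lambda\|\zeta\|^2+B_0$, where
\[
B_0=(d_{-s}\zeta,d_s\zeta)+2\mu\big(\|\eta\|^2+i\im(\xi,\eta)\big)+\gamma\bar\lambda\,\ell_s(u).
\]
The first term has real part $\|d\zeta\|^2-s^2\|X\wedge\zeta\|^2$. The second has real part
\[
2\|\eta\|^2-2\tau\im(\xi,\eta)\ge\|\eta\|^2-\tau^2\|\xi\|^2\ge\|d^*\zeta\|^2-s^2s_\alpha\|\iota_X\zeta\|^2.
\]
By Lemma \ref{hardy}, these two real parts add up to at least $(1-s^2K^2)\fa(\zeta)-\frac\varepsilon2\|\zeta\|^2$. Here $1-s^2K^2\ge1-s_0K\ge2c$.

Let $E=\fa(\zeta)+\|du\|^2$, and note that $\|u\|^2\le2\|\eta\|^2\le2E$. If $\varepsilon\le c$, the preceding bound and \eqref{rot} give the first of the inequalities
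\[
\re B_0\ge cE-\varepsilon\|\zeta\|^2,\qquad|B_0|\le C_0\big(E+\varepsilon\|\zeta\|^2\big).
\]
The second follows from \eqref{H0} and \eqref{H1}, with $C_0$ depending only on $\alpha$. Since $\re\lambda\ge0$ and $|\lambda|=1$, we deduce that $cE\le|B|+\varepsilon\|\zeta\|^2$ and
\[
\|\zeta\|^2\le|B|+|B_0|\le(1+C_0/c)|B|+\varepsilon C_0(1+1/c)\|\zeta\|^2.
\]
We now fix $\varepsilon\le\min(c,\cos\theta)$ with $\varepsilon C_0(1+1/c)\le1/2$. Then \eqref{coer} follows.

\smallskip
\emph{Step 2: $\Phi_s$ is onto.} By \eqref{coer}, $\|U\|_{\mathcal H}\le C_h\|\Phi_sU\|_{\cW}$ for all $|s|\le s_0$. The constant $C_h$ depends on $h$, but is used only in this step. By the method of continuity it suffices to show that $\Phi_0$ is onto. Let $\omega\in\cW$. Since $|\arg(\lambda/\mu)|=|\varphi-\beta/2|\le\pi/2$, the equation $(\Delta+\lambda/\mu)u=d^*\omega$ has a weak solution $u\in W^{1,2}$. The form $\zeta=\omega-du$ satisfies $d\zeta=d\omega$ and $d^*\zeta=\lambda u/\mu$. So $(\zeta,u)\in\mathcal H$ and $\Phi_0(\zeta,u)=\omega$.

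\smallskip
\emph{Step 3: conclusion.} Let $\omega=(\lambda+\LF)^{-1}F$, and write $d^*\omega=h^{s/2}v$ with $v\in W^{1,2}$. Then $dd^*\omega=h^{s/2}d_{-s}v$, and by density
\begin{equation}\label{weak}
\lambda(\omega,\chi)+(d\omega,d\chi)=(F-h^{s/2}d_{-s}v,\chi),\qquad\chi\in\cW.
\end{equation}
The choice $\chi=d(h^{-s/2}v)$ gives $\lambda\|v\|^2+\ell_s(v)=(h^{-s/2}F,d_sv)$. Multiply by $\gamma\bar\lambda$ and take real parts. By \eqref{rot}, \eqref{H0} and $\re\gamma\ge\cos\theta\ge\varepsilon$,
\[
\|v\|_{W^{1,2}}\le C\|h^{-s/2}F\|.
\]
By Step 2, $\omega=\Phi_sU$ for some $U=(\zeta,u)\in\mathcal H$. Take $\chi=\Psi_sU$ in \eqref{weak}. By \eqref{coer} and \eqref{H0},
\[
\|U\|_{\mathcal H}^2\le C\big|(h^{-s/2}F-d_{-s}v,\ \zeta+\bar\gamma\lambda^2d_su)\big|\le C\|h^{-s/2}F\|\,\|U\|_{\mathcal H}.
\]
Finally, $\phi=h^{s/2}u$ satisfies
\[
\Delta\phi=d^*\omega-d^*(h^{s/2}\zeta)=h^{s/2}(v-d^*\zeta-s\,\iota_X\zeta).
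\]
Together with \eqref{H1}, this gives all the stated bounds.
\end{proof}

We next estimate the exact part with respect to the weight $w$, whose derivatives are not controlled.

\begin{lemma}\label{exact}
For $0<s\le s_0$ and $\phi\in D(\Delta)$,
\[
\int|d\phi|^2w^s\le C\int|\phi+\Delta\phi|^2h^s.
\]
\end{lemma}

\begin{proof}
Put $f=\phi+\Delta\phi$. For $0\le b<1$, the function $v=h^{b/2}\phi$ satisfies $\|v\|^2+\ell_{-b}(v)=(h^{b/2}f,v)$. Lemma \ref{scalar} with $\vartheta=0$, and \eqref{H0}, give
\begin{equation}\label{e1}
\int\big(|\phi|^2+|d\phi|^2\big)h^b\le C\int|f|^2h^b.
\end{equation}
Now let $0\le a<\sqrt{1-\alpha}$ and $\zeta=h^{a/2}d\phi\in\cV$. Then $d\zeta=-aX\wedge\zeta$ and $d^*\zeta=h^{a/2}\Delta\phi+a\,\iota_X\zeta$. By \eqref{H1},
\[
\fa(\zeta)^{1/2}\le\|h^{a/2}\Delta\phi\|+a\|X\otimes\zeta\|\le\|h^{a/2}\Delta\phi\|+\frac a{\sqrt{1-\alpha}}\,\fa(\zeta)^{1/2}+\|\zeta\|.
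\]
Using \eqref{e1} with $b=a$, we get $\|\zeta\|_{\cV}\le C\|h^{a/2}f\|$. The second term of \eqref{H1} then yields
\begin{equation}\label{e2}
\int|d\phi|^2wh^{a-1}\le C\int|f|^2h^a.
\end{equation}
The Stein-Weiss theorem \cite{SW} says that two weighted $L^2$ inequalities for a linear operator imply the inequality for the geometric means of the weights. Applied to $d(1+\Delta)^{-1}$, with \eqref{e1} and \eqref{e2}, it gives
\[
\int|d\phi|^2w^sh^{\sigma-s}\le C\int|f|^2h^\sigma,\qquad\sigma=sa+(1-s)b.
\]
We can choose $a$ and $b$ with $\sigma=s$ provided that
\[
s<\frac1{2-\sqrt{1-\alpha}}=1-\frac2{p_1'+2}.
\]
This holds by \eqref{gap}, because $s<1-2/q_\alpha$.
\end{proof}

\begin{proposition}\label{two}
Let $0<s\le s_0$, $|\lambda|=1$ and $\re\lambda\ge0$. For $F\in L^2$,
\begin{align}
\int|(\lambda+\LF)^{-1}F|^2w^s&\le C\int|F|^2h^s,\label{tw1}\\
\int|(\lambda+\LF)^{-1}F|^2h^{-s}&\le C\int|F|^2w^{-s}.\label{tw2}
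\end{align}
\end{proposition}

\begin{proof}
Proposition \ref{decomp}, applied with $-s$, gives $(\lambda+\LF)^{-1}F=h^{-s/2}\zeta+d\phi$. The first term is handled by \eqref{H1}, since $(w/h)^s\le1+w/h$. The second is handled by Lemma \ref{exact}. This proves \eqref{tw1}, and \eqref{tw2} is the dual of \eqref{tw1} for $\bar\lambda$.
\end{proof}

\section{Vertical LPS functions for $p_\alpha<p\le2$}\label{S4}

To differentiate the exact part in Proposition \ref{decomp} we need a second order inequality. We derive it by the obstacle method of \cite{OSS,CJLL}, and include a short proof of the decomposition that this method requires.

\begin{lemma}\label{CZ}
There is a bounded operator $\cZ$ on $L^2$ such that $\cZ\Delta\phi=\Gamma d\phi$ for $\phi\in D(\Delta)$. It is bounded on $L^p$ and on $L^p(\ell^2)$ for $1<p\le2$.
\end{lemma}

\begin{proof}
By \eqref{forms}, $\|\Gamma d\phi\|\le C\|\Delta\phi\|$. Let $L_k=\Delta+1/k$. The operators $\cZ_k=\Gamma dL_k^{-1}$ are uniformly bounded on $L^2$. They converge strongly, because $\Delta L_k^{-1}$ converges strongly to the projection onto $(\ker\Delta)^\perp$, and the limit satisfies $\cZ\Delta\phi=\Gamma d\phi$. By Marcinkiewicz interpolation, Fatou's lemma and the Marcinkiewicz-Zygmund theorem, it suffices to prove that $\cZ_k$ has weak type $(1,1)$ uniformly in $k$.

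Let $f\ne0$ be a real function in $L^1\cap L^2$, and let $\rho>0$. The set $\mathcal C$ of real functions $m$ with $|m|\le\rho$ and $\|m\|_1\le\|f\|_1$ is convex and weakly compact in $L^2$. Choose $m\in\mathcal C$ minimizing $\|L_k^{-1/2}(f-m)\|$, and put $u=L_k^{-1}(f-m)$. The first variation shows that $\int um\ge\int um'$ for all $m'\in\mathcal C$.

Suppose that $\operatorname{vol}\{|u|>c\}>\|f\|_1/\rho$ for some $c>0$. Then $|m|<\rho$ on a subset of $\{|u|>c\}$ of positive measure. Changing signs, or adding or moving mass to this subset, cannot increase $\int um$. Hence $um\ge0$, $\|m\|_1=\|f\|_1$, and $m=0$ on $\{|u|\le c\}$. With $v=\max(-1,\min(u/c,1))$ we reach the contradiction
\[
0<(L_ku,v)=\int fv-\|m\|_1\le0.
\]
Thus $\operatorname{vol}\{u\ne0\}\le\|f\|_1/\rho$. Since $u\in W^{2,2}_{loc}$, we have $\Gamma du=0$ almost everywhere on $\{u=0\}$. As $\cZ_kf=\Gamma du+\cZ_km$,
\[
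\operatorname{vol}\{|\cZ_kf|>\rho\}\le\frac{\|f\|_1}\rho+\frac{C\|m\|^2}{\rho^2}\le\frac{C'\|f\|_1}\rho.\qedhere
\]
\end{proof}

\begin{proposition}\label{Rb}
\textup{(a)} For $p\in(p_\alpha,q_\alpha)$ and $k=0,1,2$, the family $((t\LF)^ke^{-t\LF})_{t>0}$ is $\cR$-bounded on $L^p$.

\textup{(b)} For $p\in(p_\alpha,2)$, the family $(\sqrt t\,\Gamma e^{-t\LF})_{t>0}$ is $\cR$-bounded on $L^p$.
\end{proposition}

\begin{proof}
Dividing the metric by $t$ preserves \eqref{sub} and replaces $\Delta$ and $\LF$ by $t\Delta$ and $t\LF$. So Section \ref{S3} applies at every scale, with the same constants and with $h$ replaced by
\[
h_t=\delta+\varepsilon(\varepsilon+t\Delta)^{-1}w_0\le\delta+\cM w_0.
\]
Fix finitely many $t_j>0$ and $F_j\in C_c^\infty$, which is enough by density. Let $S=(\sum_j|F_j|^2)^{1/2}$, normalized by $\|S\|_p=1$.

(a) The case $p=2$ is the spectral theorem, and by duality we may assume $2<p<q_\alpha$. Take $s=s_0\in(1-2/p,s_\alpha)$, so that $r=sp/(p-2)>1$. Sum the rescaled inequalities \eqref{tw1} and let $\delta\to0$. For $|\lambda|=1$ and $\re\lambda\ge0$, this gives
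\[
\int\sum_j|(\lambda+t_j\LF)^{-1}F_j|^2w_0^s\le C\int S^2(\cM w_0)^s\le C\|\cM w_0\|_r^s\le C\|w_0^s\|_{(p/2)'}.
\]
Let $\mathbf L=\operatorname{diag}(t_j\LF)$, a non-negative self-adjoint operator on $L^2(\ell^2)$. Take the supremum over $w_0$, and absorb $|\lambda|$ into the numbers $t_j$. We find that $\lambda(\lambda+\mathbf L)^{-1}$ is bounded on $L^p(\ell^2)$, uniformly in $(t_j)$ and in $\lambda\ne0$ with $\re\lambda\ge0$.

A Neumann series, convergent on both $L^2(\ell^2)$ and $L^p(\ell^2)$, extends this bound to a sector $|\arg\lambda|\le\pi/2+c$ with $c=c(\alpha,p)>0$. Integrating along the boundary of $\{|\lambda|>1,\ |\arg\lambda|<\pi/2+c\}$, we see that
\[
\mathbf L^ke^{-\mathbf L}=\frac1{2\pi i}\int(-\lambda)^ke^\lambda(\lambda+\mathbf L)^{-1}\,d\lambda
\]
is bounded on $L^p(\ell^2)$ uniformly in $(t_j)$. This is (a).

(b) By (a), the family $((1+t\LF)^2e^{-t\LF})$ is $\cR$-bounded. It therefore suffices to treat $T_t=\sqrt t\,\Gamma(1+t\LF)^{-2}$. Take $s=s_0\in(2/p-1,s_\alpha)$, so that $r=sp/(2-p)>1$. Choose $w_0\in C_c^\infty$ with $w_0\ge S^{p/r}$ and $\|w_0\|_r\le2$. Then $\int S^2w^{-s}\le\int S^p=1$.

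Consider first $t=1$. Proposition \ref{decomp}, applied to $(1+\LF)^{-1}F$, gives $(1+\LF)^{-2}F=h^{s/2}\zeta+d\phi$. Thus
\[
T_1F=Y+\cZ f,\qquad Y=\Gamma(h^{s/2}\zeta),\quad f=\Delta\phi.
\]
We have $|Y|\le h^{s/2}(|\Gamma\zeta|+2|X||\zeta|)$. By \eqref{forms}, \eqref{H1} and \eqref{tw2},
\[
\int\big(|Y|^2+|f|^2\big)h^{-s}\le C\int|(1+\LF)^{-1}F|^2h^{-s}\le C\int|F|^2w^{-s}.
\]
By rescaling, the same holds for every $t$, with the weight $h_t$ and with $Y=\sqrt t\,\Gamma(h_t^{s/2}\zeta)$, $f=\sqrt t\,\Delta\phi$. Hence $T_{t_j}F_j=Y_j+\cZ f_j$, where $\Sigma=(\sum_j|Y_j|^2+|f_j|^2)^{1/2}$ satisfies
\[
\int\Sigma^2(\delta+\cM w_0)^{-s}\le C.
\]
Let $\Omega=\{\cM w_0>\delta\}$. Using Hölder's inequality on $\Omega$, we get
\[
\int_\Omega\Sigma^p\le C\Big(\int(2\cM w_0)^r\Big)^{1-p/2}\le C,\qquad\int_{M\setminus\Omega}\Sigma^2\le C\delta^s.
\]
Split each $Y_j$ and $f_j$ into its parts on $\Omega$ and on $M\setminus\Omega$, and apply Lemma \ref{CZ}. The vector $(T_{t_j}F_j)_j$ is then the sum of a term of norm at most $C$ in $L^p(\ell^2)$ and a term of norm at most $C\delta^{s/2}$ in $L^2(\ell^2)$. This vector does not depend on $\delta$. Letting $\delta\to0$, Fatou's lemma bounds its norm in $L^p(\ell^2)$ by $C$.
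\end{proof}

\textbf{Proof of Theorem \ref{T1}.} Choose $p_0\in(p_\alpha,p)$. Proposition \ref{Rb}(b) on $L^{p_0}$ and Lemma \ref{compare} give
\[
\Big\|\Big(\int_0^\infty|\Gamma e^{-t\LF}\omega|^2\,dt\Big)^{1/2}\Big\|_p\le C\|\omega\|_p.
\]
This bounds $H_{\LF}$. The subordination formula
\begin{equation}\label{subord}
e^{-t\sqrt{\LF}}=\frac1{\sqrt\pi}\int_0^\infty e^{-\frac{t^2}{4\sigma}\LF}e^{-\sigma}\,\frac{d\sigma}{\sqrt\sigma}
\end{equation}
and Minkowski's inequality give the pointwise estimate
\[
\int_0^\infty|\Gamma e^{-t\sqrt{\LF}}\omega|^2\,t\,dt\le C\int_0^\infty|\Gamma e^{-t\LF}\omega|^2\,dt.
\]
Since $\nabla$ and $d^*$ are components of $\Gamma$, and $|d\omega|\le\sqrt2\,|\nabla\omega|$, the bounds for $G_{\LF}$ and $G^\pm_{\LF}$ follow. \qed

\section{Horizontal LPS functions and the maximal inequality}\label{S5}

\textbf{Proof of Theorem \ref{T2}.} Let $D_t=t\LF e^{-t\LF}$ and $E_t=e^{-t\LF}-e^{-tA}$. By Proposition \ref{Rb}(a) and Lemma \ref{model}, both families are $\cR$-bounded on $L^{p_0}$ for every $p_0\in(p_\alpha,q_\alpha)$. This interval is open, so Lemma \ref{compare} gives
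\begin{equation}\label{hor}
\|D_t\omega\|_{p,*}+\|E_t\omega\|_{p,*}\le C\|\omega\|_p,\qquad p_\alpha<p<q_\alpha.
\end{equation}
Apply $t\partial_t$ to \eqref{subord}. Minkowski's inequality yields $\|\overrightarrow g(\omega)\|_p\le C\|D_t\omega\|_{p,*}\le C\|\omega\|_p$.

For the maximal function we use the averaging argument of \cite{Stein}. We have
\[
e^{-t\LF}\omega=\frac1t\int_0^t\partial_\sigma\big(\sigma e^{-\sigma\LF}\omega\big)\,d\sigma=\frac1t\int_0^t\big(e^{-\sigma A}\omega+E_\sigma\omega-D_\sigma\omega\big)\,d\sigma.
\]
By domination and the Cauchy-Schwarz inequality,
\[
\sup_{t>0}|e^{-t\LF}\omega|\le\cM|\omega|+\Big(\int_0^\infty|E_\sigma\omega-D_\sigma\omega|^2\,\frac{d\sigma}\sigma\Big)^{1/2}.
\]
Now \eqref{max} follows from \eqref{stein} and \eqref{hor}. \qed

\section{Counterexamples for $p\le p_\alpha$ and for $p>2$}\label{S6}

We use a necessary condition of a familiar kind; compare \cite{CD}.

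\begin{lemma}\label{mult}
If $G^+_{\LF}$ is bounded on $L^p$, then $\|d\omega\|_p^2\le C\|\omega\|_p\|\LF\omega\|_p$ for $\omega\in C_c^\infty$. The same is true with $G_{\LF}$ and $\nabla$ in place of $G^+_{\LF}$ and $d$, if \eqref{sub} holds.
\end{lemma}

\begin{proof}
The function $y(t)=de^{-t\sqrt{\LF}}\omega$ belongs to $C^2([0,\infty);L^2)$, and $y''(t)=de^{-t\sqrt{\LF}}\LF\omega$. Almost everywhere on $M$,
\[
|y(0)-2y(t)+y(2t)|\le\int_0^{2t}|y''(\sigma)|\,\sigma\,d\sigma\le\sqrt2\,t\,G^+_{\LF}(\LF\omega).
\]
Averaging over $t\in(T,2T)$ gives $|d\omega|\le C\big(T^{-1}G^+_{\LF}(\omega)+T\,G^+_{\LF}(\LF\omega)\big)$. Take $L^p$ norms and optimize in $T$. In view of \eqref{forms}, the same proof applies to $\nabla$.
\end{proof}

\textbf{Proof of Theorem \ref{T3}.} (i) Write $q=q_\alpha$, so that $q>2$ and $\alpha=4q/(q^2+4)$. Since $n-1\ge q$, we can choose $a_1,\dots,a_{n-1}\in[0,1]$ with $a_1=1$ and $\sum a_i=q$. Let $M=\mathbb R\times(\mathbb R/\mathbb Z)^{n-1}$ with the complete metric
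\[
dr^2+\sum_ie^{2a_ir}dx_i^2.
\]
Its volume element is $e^{qr}dr\,dx$. In the orthonormal coframe $dr$, $e^{a_ir}dx_i$, the Hessian $\nabla dr$ is diagonal with entries $0$ and $a_i$. The Ricci tensor is diagonal with entries $-\sum a_i^2$ and $-qa_i$. Thus $R^+=0$ and $R^-\le q$.

To verify \eqref{sub} we use the argument of Donnelly and Xavier \cite{DX}. Let $Z=\partial_r$, so that $\operatorname{div}Z=q$. For a real test form $\omega$, Cartan's formula for the Lie derivative along $Z$ gives
\[
(d\omega,dr\wedge\omega)+(d^*\omega,\iota_Z\omega)=\int\Big(\frac12Z|\omega|^2+\nabla dr(\omega^\sharp,\omega^\sharp)\Big)\le\Big(1-\frac q2\Big)\|\omega\|^2.
\]
The left side is at least $-\fa(\omega)^{1/2}\|\omega\|$. Hence $\fa(\omega)\ge\frac14(q-2)^2\|\omega\|^2$, and
\[
(R^-\omega,\omega)\le\frac{4q}{(q-2)^2}\,\fa(\omega)=\frac\alpha{1-\alpha}\big[\|\nabla\omega\|^2-(R^-\omega,\omega)\big].
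\]
This is \eqref{sub}.

A form $f(r)\,dx_1$ is coclosed, and $\LF(f\,dx_1)=-(f''+(q-2)f')\,dx_1$. Let $p=p_\alpha$, and put $\omega_u=e^{(2-q)r}u(r)\,dx_1$ for $u\in C_c^\infty(\mathbb R)$. Since $(q-1)p=q$,
\begin{gather*}
\|\omega_u\|_p=\|u\|_{L^p(\mathbb R)},\qquad\|d\omega_u\|_p=\|u'-(q-2)u\|_{L^p(\mathbb R)},\\
\LF\omega_u=\omega_{-u''+(q-2)u'}.
\end{gather*}
Take $u(r)=\chi(r/N)$, where $0\le\chi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. As $N\to\infty$, both $\|\omega_u\|_p$ and $\|d\omega_u\|_p$ are comparable to $N^{1/p}$, whereas $\|\LF\omega_u\|_p=O(N^{1/p-1})$. By Lemma \ref{mult}, $G^+_{\LF}$ is unbounded on $L^{p_\alpha}$. So are $G_{\LF}$ and $H_{\LF}$, which dominate it up to constants.

For the same $u$ we have $e^{-t\LF}\omega_u=\omega_{u_t}$, where
\[
u_t(r)=\big(e^{t\partial_r^2}u\big)(r-(q-2)t).
\]
Indeed $u_t$ has Gaussian decay, so $\omega_{u_t}$ solves the heat equation in $L^2$. For $0<t\le N^2$ the value $u_t((q-2)t)$ is bounded below by a positive absolute constant. Hence
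\[
\Big\|\sup_{t>0}|e^{-t\LF}\omega_u|\Big\|_p^p\ge cN^2,\qquad\|\omega_u\|_p^p\le CN,
\]
and \eqref{max} fails at $p_\alpha$. For the exponent $q$, use the forms $u(r)\,dx_1$ instead. They satisfy $\|u\,dx_1\|_q=\|u\|_{L^q(\mathbb R)}$ and evolve with the opposite drift, so \eqref{max} fails at $q_\alpha$ too. All the operators considered are bounded on $L^2$, by Theorems \ref{T1} and \ref{T2}. Interpolation therefore excludes the remaining exponents in (i).

(ii) We use a smoothed cone; cones are a known obstruction to Hessian estimates, see \cite{DN}. Choose $b\in(0,1)$ with $b<(1-b)(1-2/p)$. The metric $(1+|z|^2)^{-b}|dz|^2$ on $\mathbb C$ is complete and has positive curvature. With $z=x+iy$, the form $dx$ is closed and coclosed. It is not parallel on the unit disc, because the curvature does not vanish.

Let $\omega_N=\chi(|z|/N)\,dx$, with $\chi$ as above. Then $\|\nabla\omega_N\|_p\ge c>0$ for $N\ge1$. The support of $\omega_N$ has volume $O(N^{2-2b})$, and $|\omega_N|\le CN^b$. The form $\LF\omega_N$ is supported where $|z|$ is comparable to $N$, and there $|\LF\omega_N|\le CN^{b-2(1-b)}$. Consequently
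\[
\|\omega_N\|_p\|\LF\omega_N\|_p\le CN^{2b-2(1-b)(1-2/p)}\longrightarrow0.
\]
By Lemma \ref{mult}, $G_{\LF}$ is unbounded on $L^p$, and hence so is $H_{\LF}$. \qed

\medskip
\textbf{Remark.} On the manifold in (i) one has $\Delta\ge q^2/4$, so the negative part of the potential of $L=\Delta-\alpha q^2/4$ is subcritical with rate $\alpha$. On the functions $e^{-qr/p}u(r)$, the semigroup $e^{-tL}$ acts on $u$ as a heat semigroup with drift, multiplied by $\exp\big(tq^2(\frac\alpha4-\frac1{pp'})\big)$. Its $L^p$ norm therefore grows exponentially when $p<p_1$. For $p_\alpha<p<p_1$, the semigroup $e^{-t\LF}$ on the same manifold is bounded by Theorem \ref{T2}. The passage from $p_1$ to $p_\alpha$ is thus not available for general Schrödinger operators.

\end{document}
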